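# A SHORT PROOF FOR ADAPTIVE CONFIDENCE BALLS

Claude

*Autonomous unpublished manuscript*

A short self-contained proof is given of the theorem of Cai and Low on the coverage probability and expected squared radius of a confidence ball centered on a block thresholding estimator. The original threshold and constants are retained, and the remainder in the coverage bound is reduced. The dependence between center and radius is handled by a deterministic inequality, valid on every block where the noise is not too large. Only central chi-squared and Normal tail bounds are then needed. The same inequality yields the companion theorem on coverage over all of $\mathbb R^N$.

**1. Introduction.** A confidence ball around an adaptive estimator needs a radius which tracks the loss of that estimator. When the estimator is nonlinear and the same observations supply both center and radius, the two are dependent in a complicated way. This dependence is the main obstacle to a finite sample guarantee of coverage.

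The setting is the Gaussian multiresolution model

$$y_{j,k}=\theta_{j,k}+n^{-1/2}\varepsilon_{j,k},\qquad 0\le j<J,\quad 1\le k\le 2^j, \tag{1}$$

with independent standard Normal errors, $n\ge2$ and $N=2^J-1$ coordinates. Write $\theta_j$ for the restriction of $\theta$ to level $j$, $\theta_B$ for its restriction to a set $B$ of indices, and $\|\cdot\|$ for the Euclidean norm. The parameter spaces are the Besov bodies

$$B^\tau_{p,q}(M)=\Big\{\theta:\Big(\sum_{j<J}\big(2^{j(\tau+1/2-1/p)}\|\theta_j\|_p\big)^q\Big)^{1/q}\le M\Big\},\qquad p\ge2. \tag{2}$$

The main theorem of Cai and Low [4, Theorem 4] concerns an explicit ball centered on a local block thresholding rule. Its coverage over $B^\beta_{p,q}(M)$ is at least $1-\alpha$, up to a small remainder. Its expected squared radius has the minimax order over $B^\tau_{p,q}(M)$ for every $\tau\in[\beta,2\beta]$.

Honest confidence balls go back to Li [8]. Baraud [2] obtained finite sample coverage around a projection selected by chi-squared tests, with the radius controlled in probability. Juditsky and Lambert-Lacroix [6] obtained adaptation over Besov classes by estimating the loss of a wavelet estimator.

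Robins and van der Vaart [10] avoid the dependence between center and radius by splitting the sample. This has become the usual short route to adaptive confidence sets; see Bull and Nickl [3], Nickl and Szabó [9] and, recently, Aronow and Lopatto [1]. In model (1) it requires adding artificial noise to the data, and it takes the risk bound of an adaptive estimator as a separate input. These arguments all concern other balls. For the ball of [4], the original proof appears to be the only one available.

That proof rests on three lemmas whose proofs are deferred to a technical report. It classifies the blocks in two ways, one depending on $\tau$, and counts the large blocks of a Besov body. The probability of noncoverage is divided into six terms and the expected squared radius into five.

In the present paper this analysis is replaced by one observation. Suppose that the noise energy in each block is at most five times the block length. Then, whichever blocks are kept, the loss on the blocks exceeds its estimate by at most a quadratic polynomial in the noise with *nonrandom* coefficients. This gives the coverage. Since five is below the threshold, the same condition forces every kept block to carry signal, which controls the radius. No count of large blocks, no threshold depending on $\tau$ and no risk bound for the center are needed.

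The construction, the separation of large from small blocks and the second moment bound for a positive part are taken from [4]. The idea of analyzing a thresholding rule deterministically on an event where the noise is bounded is familiar from Donoho [5].

Section 2 describes the ball, states the theorem and records the points at which the printed statement in [4] needs completion or repair. Section 3 treats coverage over $\mathbb R^N$, and Section 4 contains all the proofs. The lower bounds of [4] are neither used nor reproved.

**2. Confidence balls over Besov bodies.** It is convenient to rescale to unit noise. Set $x=\sqrt n\,y$ and $\mu=\sqrt n\,\theta$, so that $x=\mu+\varepsilon$. Let $z_\alpha$ be the upper $\alpha$ point of the standard Normal distribution.

2.1. *Construction of the ball.* Put

$$L=\lceil\log n\rceil,\qquad \lambda=6.9368,\qquad a=2\lambda+8\sqrt\lambda-1=33.94\ldots,$$

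and consider cutoffs $0\le J_1\le J_2\le J$. Divide each level $j<J_1$ into $\lfloor2^j/L\rfloor$ blocks of $L$ consecutive indices. Let $D$ be the set of indices left over at these levels.

A block $B$ is *kept* if $\|x_B\|^2>\lambda L$ and *killed* otherwise. The center $\hat\theta$ equals $y$ on the kept blocks and on $D$, and is zero elsewhere. The loss of $\hat\mu=\sqrt n\,\hat\theta$ is estimated by $R=\sum_{j<J_2}R_j$, where

$$R_j=\begin{cases}\Big(\sum_{B\text{ killed}}(\|x_B\|^2-L)\Big)_+ +aL\,\mathrm{Card}\{B\text{ kept}\},& j<J_1,\\[2mm] \|x_j\|^2-2^j,& J_1\le j<J_2,\end{cases} \tag{3}$$

and $B$ runs over the blocks of level $j$.

For $s>0$ write

$$m_s=(nM^2)^{1/(1+2s)},\qquad K_s=2^{2s}(1-2^{-2s})^{-1}. \tag{4}$$

Fix $\beta>0$ and suppose that $nM^2\ge1$. The cutoffs are given by

$$u=\min(m_\beta,2^J),\quad v=\min(m_{2\beta}^2,2^J),\quad J_1=\lfloor\log_2u\rfloor,\quad J_2=\lfloor\log_2v\rfloor. \tag{5}$$

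Note that $1\le u\le v$. With $h=2\log^{1/2}(4/\alpha)$, the squared radius is $r_\alpha^2=(A+R)/n$, where

$$A=(K_\beta+h)\sqrt v+\Big[h+2z_{\alpha/4}\Big(\sqrt{K_\beta}+\sqrt{8\lambda}\,(1-2^{-2\beta})^{1/(2+4\beta)}\Big)\Big]\sqrt u. \tag{6}$$

When $N\ge m_{2\beta}^2$, the term $A/n$ is exactly $c_\alpha M^{2/(1+4\beta)}n^{-4\beta/(1+4\beta)}$ in the notation of [4], and $r_\alpha^2$ is formula (18) there.

To account for the leftover indices, let $\Delta_\eta$ be the upper $\eta$ point of $\chi^2_{|D|}$, with $\Delta_\eta=0$ if $D$ is empty. The ball is

$$CB=\{\theta:\|\theta-\hat\theta\|^2\le r_\alpha^2+\Delta_{\alpha/2}/n\}. \tag{7}$$

2.2. *Coverage and expected squared radius.* The main result is as follows.

THEOREM 1. *Let $0<\alpha<\frac12$, $\tau\ge\beta>0$ and $nM^2\ge1$, and set $s=\min(\tau,2\beta)$.*

(i) *The ball* (7) *satisfies*

$$\inf_{\theta\in B^\tau_{p,q}(M)}P(\theta\in CB)\ge1-\alpha-L^{-1}M^{2/(1+2\beta)}n^{-2\beta/(1+2\beta)}. \tag{8}$$

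(ii) *If $u\le n^2$, then for a constant $C$ depending only on $\alpha$ and $s$,*

$$\sup_{\theta\in B^\tau_{p,q}(M)}E\big[(r_\alpha^2)_+\big]\le C\min\big(M^{2/(1+2s)}n^{-2s/(1+2s)},\,Nn^{-1}\big). \tag{9}$$

(iii) *If $u\le n^2$ and either $M\ge1$ or $m_s\ge L^2$, the rounding term $\Delta_{\alpha/2}/n$ also obeys the bound in* (9). *Moreover,* (8) *holds with this term deleted from* (7) *whenever $|D|\le c\sqrt v$, where $c>0$ depends only on $\alpha$.*

Inequality (8) implies (20) of [4], whose remainder is more than three times as large. Inequality (9) gives (21) of [4] when $\tau\le2\beta$ and (22) when $\tau>2\beta$. If $M$ is fixed and $N\ge n^\rho$ for some $\rho>0$, all the side conditions hold for large $n$, and the rounding term can be dropped.

2.3. *Relation to the printed statement.* Three points require comment.

*Rounding.* In [4], $\log n$ is treated as an integer dividing every $2^j$, so the set $D$ is ignored. Here $D$ is covered by the classical chi-squared ball, as the short levels are in Section 2 of [4].

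*Small $N$.* The printed definitions cap $2^{J_1}$ and $2^{J_2}$ at $N$ rather than $N+1$, and do not cap the deterministic part of the radius. This matters only if $N<m_{2\beta}^2$, and neither choice can be meant literally. To see this, fix $N$ and let $n\to\infty$. The first choice omits the finest level from both center and radius, so the coverage tends to zero if $\theta_{J-1}\ne0$. The second gives $nEr_\alpha^2\ge m_{2\beta}\to\infty$, contrary to a bound of order $N/n$ for $Er_\alpha^2$. The cap in (5) repairs both. It can only decrease $A$, so (8) also holds with the uncapped term.

*Range of the parameters.* The condition $nM^2\ge1$ says only that $J_1\ge0$. The condition $u\le n^2$ holds whenever the coverage bound in [4] is positive, and some such condition is necessary. Indeed, fix $n$, take $\theta=0$ and let $M\to\infty$ with $N\ge m_{2\beta}^2$. Each block is kept with a fixed positive probability, so $ER$ is at least of order $m_\beta$. This is not $O(m_s)$ when $s>\beta$.

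The restriction $\tau\ge\beta$ opens the original statement. Despite an aside in the original proof, it cannot be removed from (9). For $\tau<\beta$ and $J_1<J_2$, a boundary point of (2) which is constant on level $J_1$ and zero elsewhere gives $ER\ge m_\tau(m_\tau/m_\beta)^{2\tau}$, which is not $O(m_\tau)$.

**3. Confidence balls with coverage over $\mathbb R^N$.** The same argument gives Theorem 5 of [4]. Take $J_1=J_2=J$, so that every level is thresholded, and set

$$nr_*^2=\big[2\log^{1/2}(2/\alpha)+4\sqrt\lambda\,z_{\alpha/2}\big]\sqrt N+R. \tag{10}$$

Let $CB_*$ be the ball with center $\hat\theta$ and squared radius $r_*^2+\Delta_{1/(2L)}/n$.

THEOREM 2. *Let $0<\alpha<\frac12$ and $N\le n^2$. Then*

$$\inf_{\theta\in\mathbb R^N}P(\theta\in CB_*)\ge1-\alpha-2(\log n)^{-1}. \tag{11}$$

*For $\tau>0$ and $M\ge1$,*

$$\begin{aligned}\sup_{\theta\in B^\tau_{p,q}(M)}Er_*^2\le{}&\big[2\log^{1/2}(2/\alpha)+4\sqrt\lambda\,z_{\alpha/2}+4\big]N^{1/2}n^{-1}\\&+C_\tau\min\big(M^{2/(1+2\tau)}n^{-2\tau/(1+2\tau)},\,Nn^{-1}\big),\end{aligned} \tag{12}$$

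*where $C_\tau$ depends only on $\tau$. If $N\ge L$, the rounding term can be absorbed in the last term of* (12).

**4. Proofs.** Two elementary bounds are recorded first. They are followed by the two lemmas, valid for any cutoffs, from which both theorems are deduced.

4.1. *Preparatory results.* For $t>0$,

$$P(\chi^2_L>5L)\le5^{L/2}e^{-2L}\le n^{-1.1},\qquad P\big(d-\chi_d^2>2\sqrt{dt}\big)\le e^{-t}. \tag{13}$$

Both follow from Markov's inequality and $Ee^{\gamma\chi_d^2}=(1-2\gamma)^{-d/2}$. For the first take $\gamma=2/5$. For the second, which is in Laurent and Massart [7], take $\gamma=-\sqrt{t/d}$ and use $\log(1+b)\ge b-b^2/2$ for $b\ge0$.

For $t\ge1$ let $T(t)=\sum_{\lfloor\log_2t\rfloor\le j<J}\|\mu_j\|^2$. If $\theta\in B^\tau_{p,q}(M)$, Hölder's inequality gives $\|\mu_j\|^2\le nM^22^{-2\tau j}$. Summing a geometric series yields

$$T(t)\le K_s\,nM^2\,t^{-2s},\qquad 0<s\le\tau.$$

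Now $nM^2=m_s^{1+2s}$ for every $s$, and $T(2^J)=0$. Hence, with $w=\min(m_s,2^J)$,

$$T(w)\le K_sw,\qquad T(u)\le K_\beta u,\qquad T(v)\le K_\beta\sqrt v, \tag{14}$$

where the first bound requires $s\le\tau$ and the other two require $\beta\le\tau$.

Next define a nonrandom vector $\nu$. It equals $\mu$ on the levels $J_1\le j<J_2$ and on each block with $\|\mu_B\|^2\le24L$, and it is zero elsewhere. Let $\rho_B=\|x_B\|^2-L$ if $B$ is killed and $\rho_B=aL$ if $B$ is kept. The key step is the following deterministic lemma.

LEMMA 1. *If $\|\varepsilon_B\|^2\le5L$, then*

$$\|\hat\mu_B-\mu_B\|^2-\rho_B\le L-\|\varepsilon_B\|^2-2\langle\nu_B,\varepsilon_B\rangle. \tag{15}$$

*If in addition $B$ is kept, then $L\le7\|\mu_B\|^2$.*

PROOF. If $B$ is killed, then $\|\mu_B\|\le(\sqrt\lambda+\sqrt5)\sqrt L<\sqrt{24L}$. Hence $\nu_B=\mu_B$, and expanding $\|\mu_B+\varepsilon_B\|^2$ shows that (15) is an equality.

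If $B$ is kept, its loss is $\|\varepsilon_B\|^2$ and (15) reads

$$\|\varepsilon_B\|^2+\langle\nu_B,\varepsilon_B\rangle\le\tfrac12(a+1)L. \tag{16}$$

By the Cauchy–Schwarz inequality the left side is at most $(5+\sqrt{120})L<16L$, while the right side exceeds $17L$. Also $\|\mu_B\|\ge(\sqrt\lambda-\sqrt5)\sqrt L>\sqrt{L/7}$. $\square$

Let $W$ be the union of the blocks and the levels $J_1\le j<J_2$. On each of these levels,

$$\|\hat\mu_j-\mu_j\|^2-R_j=2^j-\|\varepsilon_j\|^2-2\langle\nu_j,\varepsilon_j\rangle,$$

while $R_j\ge\sum_B\rho_B$ for $j<J_1$. Therefore, whenever (15) holds for every block,

$$\|\hat\mu-\mu\|^2-R\le\big(|W|-\|\varepsilon_W\|^2\big)-2\langle\nu,\varepsilon\rangle+\|\varepsilon_D\|^2+T(2^{J_2}). \tag{17}$$

The thresholding decisions do not appear on the right side.

LEMMA 2. *Let $\theta\in B^\tau_{p,q}(M)$, $nM^2\ge1$, $0<s\le\tau$ and $w=\min(m_s,2^J)$. If $\lfloor\log_2w\rfloor\le J_1$, then*

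$$E[R_+]\le\big(a+(7a+3)K_s\big)w+3.5\,(2^{J_2}-1)^{1/2}+a(2^{J_1}-1)n^{-1.1}. \tag{18}$$

PROOF. Fix $j<J_2$. Let $W_j$ be the part of $W$ in level $j$, and put $U_j=\|x_{W_j}\|^2-|W_j|$. Since $\|x_B\|^2-L>0$ on a kept block,

$$R_j\le(U_j)_++aL\,\mathrm{Card}\{B\text{ kept at level }j\}.$$

The mean of $U_j$ is at most $\|\mu_j\|^2$. Its standard deviation is at most

$$(2^{j+1}+4\|\mu_j\|^2)^{1/2}\le2^{(j+1)/2}+2\|\mu_j\|^2,$$

and $E[(U_j)_+]$ is at most the sum of these two bounds. By Lemma 1 and (13), $L\,P(B\text{ kept})\le7\|\mu_B\|^2+Ln^{-1.1}$. Thus

$$E[(R_j)_+]\le(7a+3)\|\mu_j\|^2+2^{(j+1)/2}+a2^jn^{-1.1}I(j<J_1).$$

Use this bound for $j\ge\lfloor\log_2w\rfloor$. For smaller $j$ use $0\le R_j\le a2^j$, which holds because no block contributes more than $aL$. Summation gives (18), by (14) and the identity $\sum_{j<J_2}2^{(j+1)/2}=(2+\sqrt2)(2^{J_2/2}-1)$. $\square$

4.2. *Proof of Theorem* 1. (i) There are at most $u/L$ blocks. By Lemma 1 and (13), inequality (17) fails with probability at most $m_\beta/(nL)$, which is the remainder in (8). Since $|W|\le v$, the three inequalities

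$$|W|-\|\varepsilon_W\|^2\le h\sqrt v,\qquad-2\langle\nu,\varepsilon\rangle\le2z_{\alpha/4}\|\nu\|,\qquad\|\varepsilon_D\|^2\le\Delta_{\alpha/2} \tag{19}$$

fail with probabilities at most $\alpha/4$, $\alpha/4$ and $\alpha/2$, respectively.

Write $K=K_\beta$. By (14), $\|\nu\|^2\le(24+K)u$ and $T(2^{J_2})=T(v)\le K\sqrt v$. So when (17) and (19) hold,

$$\|\hat\mu-\mu\|^2\le R+\Delta_{\alpha/2}+(K+h)\sqrt v+2z_{\alpha/4}\sqrt{(24+K)u}.$$

It remains to check that the last two terms add up to at most $A$. The Normal tail bound $\alpha/4\le\exp(-z_{\alpha/4}^2/2)$ gives $h\ge\sqrt2\,z_{\alpha/4}$. Also $8\lambda>54$ and $(1-2^{-2\beta})^{1/(2+4\beta)}\ge K^{-1/2}$. Hence the square bracket in (6) is at least $2z_{\alpha/4}(\sqrt{1/2}+\sqrt K+\sqrt{54/K})$. Finally,

$$\big(\sqrt{1/2}+\sqrt K+\sqrt{54/K}\big)^2\ge K+\tfrac12+2\sqrt{54}+\big(2\sqrt{K/2}+54/K\big)>K+24,$$

because $2\sqrt{K/2}+54/K\ge9$ by the arithmetic–geometric mean inequality. This proves (8).

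(ii) Since $s\ge\beta$, we have $w\le u$, and Lemma 2 applies. Since $u\le n^2$ and $s\le2\beta$,

$$u/n\le\sqrt u\le\sqrt v\le w\le2\min(m_s,N).$$

Every term in (6) and (18) is therefore at most a constant times $\min(m_s,N)$. The constant depends only on $\alpha$ and $s$, because $s/2\le\beta\le s$. Division by $n$ gives (9).

(iii) Markov's inequality gives $\Delta_{\alpha/2}\le2|D|/\alpha$. If $u\le n^2$, then $|D|\le\min(N,LJ_1)\le\min(N,3L^2)$. If $M\ge1$, then $L^2\le C_sn^{1/(1+2s)}\le C_sm_s$. The first assertion follows.

For the second, replace $h$ in (19) by $h'=2\log^{1/2}(2/\alpha)$, and replace $\Delta_{\alpha/2}$ by $(h-h')\sqrt v$. Take $c=\alpha(h-h')/4$. If $|D|\le c\sqrt v$, the three failure probabilities are at most $\alpha/2$, $\alpha/4$ and $\alpha/4$, the last by Markov's inequality. The argument of (i) then gives $\|\hat\mu-\mu\|^2\le R+A$ with the required probability. $\square$

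4.3. *Proof of Theorem* 2. There may now be as many as $n^2/L$ blocks, so a sharper bound is needed for the probability that (15) fails. The proof of Lemma 1 shows that failure can occur in only two ways.

The first is that $B$ is killed although $\|\mu_B\|^2>24L$. The component of $\varepsilon_B$ along $\mu_B$ is then below $(\sqrt\lambda-\sqrt{24})\sqrt L<-\sqrt{5L}$. This has probability at most $\frac12e^{-5L/2}$.

The second is that (16) fails, so that its left side exceeds $17L$. Completing the square gives

$$E\exp\big\{\tfrac14\big(\|\varepsilon_B\|^2+\langle\nu_B,\varepsilon_B\rangle\big)\big\}=2^{L/2}e^{\|\nu_B\|^2/16}\le2^{L/2}e^{3L/2}.$$

This event therefore has probability at most $2^{L/2}e^{3L/2-17L/4}\le e^{-2L}$.

Summing over the blocks, (17) fails with probability at most $3/(2L)$. Here $T(2^{J_2})=0$, $|W|\le N$ and $\|\nu\|^2\le24N\le4\lambda N$. Bound the three random terms of (17) as in (19), now with failure probabilities $\alpha/2$, $\alpha/2$ and $1/(2L)$. This gives (11).

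For (12), apply Lemma 2 with $s=\tau$. Since $n\ge\sqrt N$, the last term of (18) is at most $aN^{0.45}\le\frac12\sqrt N+C_0$ for an absolute constant $C_0$. As $1\le w\le2\min(m_\tau,N)$, it follows that

$$ER\le4\sqrt N+C_\tau\min(m_\tau,N),$$

which gives (12). Finally, Chebyshev's inequality gives $\Delta_{1/(2L)}\le|D|+2\sqrt{|D|L}\le2|D|+L$. Since $J\le4L$, this is at most $9\min(N,L^2)$ when $N\ge L$, and $L^2\le C_\tau m_\tau$ as before. $\square$
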